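\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Singular Solutions to the Yamabe Equation]
{A Short Proof of the Parametrization of Singular Solutions to the Yamabe Equation}
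\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Hung, and Wu recently proved that a positive solution of the Yamabe equation
is the sum of a convergent series without logarithmic terms near a nonremovable isolated singularity,
and that the solutions with a given leading term are parametrized by harmonic functions.
We give a short proof of these results.
A variational formula yields the required inequalities between the decay orders of the linearized equation,
and the series is then the fixed point of a contraction in a Banach algebra.
No formal expansions are used, and unique continuation at the singularity becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $n\ge3$. Caffarelli, Gidas, and Spruck \cite{CGS} determined the leading behavior of the positive solutions of
\begin{equation}\label{eq-Yamabe}
\Delta u+\frac14n(n-2)u^{\frac{n+2}{n-2}}=0
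\end{equation}
near a nonremovable isolated singularity at the origin.
They showed that $|x|^{\frac{n-2}2}u(x)-\xi(-\ln|x|)$ tends to $0$, for a positive periodic solution $\xi$ of
\begin{equation}\label{eq-ODE}
\xi''-\frac14(n-2)^2\xi+\frac14n(n-2)\xi^{\frac{n+2}{n-2}}=0.
\end{equation}
This property determines $\xi$, which is called the {\it leading term} of $u$.
Korevaar, Mazzeo, Pacard, and Schoen \cite[Theorem 1]{KMPS} identified the first correction.
With $\theta=x/|x|$, their result reads as follows.

\begin{theoremA}
If $u$ is a positive solution of \eqref{eq-Yamabe} in a punctured ball about $0$ and its singularity is not removable,
then, as $x\to0$,
\begin{equation}\label{eq-KMPS}
|x|^{\frac{n-2}2}u(x)=\big|\theta-|x|b\big|^{\frac{2-n}2}\,
\xi\Big(-\ln|x|+\ln\big|\theta-|x|b\big|\Big)+O(|x|^\beta),
\end{equation}
for some positive periodic solution $\xi$ of \eqref{eq-ODE}, some $b\in\R^n$, and some $\beta>1$.
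\end{theoremA}

Han, X. Li, and Y. Li \cite{HLL} continued the expansion to every finite order, allowing powers of $\ln|x|$,
and Han and Y. Li \cite{HL} produced solutions with a given expansion of finite order.
Recently, Han, Hung, and Wu \cite{HHW} proved that the powers of $\ln|x|$ never occur,
that the expansion converges, and that its free coefficients form an arbitrary harmonic function vanishing at $0$.
The analogous problem for the Liouville equation was treated in \cite{HH}.
Our purpose is to give a short proof of the three main theorems of \cite{HHW}.

To state them, we fix $\xi$ and call a function {\it periodic} if it is invariant under every period of $\xi$.
Let $\Pi_i$ be the orthogonal projection onto the space $\mathscr E_i$ of spherical harmonics of degree $i$.
In each degree $i\ge1$, the linearized equation at $\xi$ has a solution with an exponential decay order $\rho_i$,
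where $\rho_1=1$ and $\rho_i\ge i$; see Section \ref{sec-orders}.
The {\it index set} $\cI$ consists of all nonempty finite sums of the $\rho_i$, with repetitions allowed.
Its elements form a strictly increasing sequence which starts at $1$ and tends to $\infty$.

\begin{theorem}[\cite{HHW}]\label{thm-expansion}
For $u$ and $\xi$ as in Theorem A, there are smooth functions $c_\mu$ on $\R\times\Sp$,
periodic in the first variable, such that
\begin{equation}\label{eq-series}
|x|^{\frac{n-2}2}u(x)=\xi(-\ln|x|)+\sum_{\mu\in\cI}c_\mu(-\ln|x|,\theta)|x|^\mu
\end{equation}
in a punctured ball about $0$. The series converges absolutely and uniformly there,
and continues to do so after $|x|^k\nabla^k$ is applied to its terms, for any $k$. In addition,
\begin{equation}\label{eq-free}
H_u(x)=\sum_{i\ge1}|x|^iX_i(\theta),\qquad\text{where }X_i=\Pi_ic_{\rho_i}(0,\cdot),
\end{equation}
defines a harmonic function near $0$.
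\end{theorem}

\begin{theorem}[\cite{HHW}]\label{thm-existence}
Given a positive periodic solution $\xi$ of \eqref{eq-ODE} and a harmonic function
$H=\sum_{i\ge1}|x|^iX_i(\theta)$ near $0$, there is a positive solution $u$ of \eqref{eq-Yamabe} in a punctured ball
which has an expansion as in Theorem \ref{thm-expansion} with $H_u=H$.
Its coefficients are uniquely determined by $\xi$ and $H$.
If $\|X_i\|_{L^2}\le A^i$ for all $i$, the radius of the ball depends only on $n$, $\xi$, and $A$.
\end{theorem}

\begin{theorem}[\cite{HHW}]\label{thm-unique}
Two positive solutions $u$ and $\widetilde u$ of \eqref{eq-Yamabe} in $B_1\setminus\{0\}$ with nonremovable singularities
coincide if $u-\widetilde u=O(|x|^\mu)$ as $x\to0$ for every $\mu>0$.
\end{theorem}

Thus $u\mapsto H_u$ is a bijection from the germs of solutions with leading term $\xi$
onto the germs of harmonic functions vanishing at $0$.
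The $X_i$ are normalized slightly differently in \cite{HHW}.
Our proof covers that normalization as well; see Remark \ref{rem-normalization}.

We now compare the two proofs. Four ideas are taken from \cite{HHW}:
the decay orders $\rho_2,\rho_3,\dots$ are strictly subadditive, which excludes small divisors when $X_1=0$;
in that case, a given solution is identified with a series by matching its components of degree at least two on one sphere;
a conformal transform restores $X_1$;
and this transform changes only finitely many $X_i$.
All of these are proved anew below. The simplification has three sources.

First, the inequalities for the $\rho_i$ are derived in \cite{HHW} by continuing a Riccati equation in a spectral parameter,
differentiating twice, and combining two concavity theorems.
We read them off from one variational formula, whose proof is the Cauchy--Schwarz inequality.
It is a one-dimensional form of a formula of Nadin \cite{Nadin} for periodic principal eigenvalues,
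which builds on work of Holland \cite{Holland}.

Second, we solve the equation in a Banach algebra of convergent series.
This device is familiar from the parameterization method for invariant manifolds; see \cite{CFL}.
One contraction lemma both constructs solutions and expands given ones.
As a result, we do not need the expansions of finite order with polynomial coefficients,
the infinite multi-indices, or the majorants of \cite{HHW}.
Theorem \ref{thm-unique}, which is proved separately there and then used to obtain Theorem \ref{thm-expansion},
is here an immediate consequence of the expansion.

Third, our coefficients are holomorphic in $t=-\ln|x|$ on a fixed strip.
Cauchy estimates then control all derivatives and the conformal transform.
This replaces the Cauchy--Kowalevskaya argument of \cite{HHW}.
Since only actual solutions are transformed, the existence theorem of \cite{HL} is not needed either.

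Apart from Theorem A, we use only textbook facts about ordinary differential equations, spherical harmonics,
and the interior regularity of elliptic equations.
Section \ref{sec-orders} contains the inequalities for the decay orders, and Section \ref{sec-linear} two linear estimates.
Section \ref{sec-series} treats the case $X_1=0$.
Section \ref{sec-conformal} removes this restriction and completes the proofs.

\section{Exponential Decay Orders}\label{sec-orders}

In this section, we introduce the decay orders and prove their subadditivity.

Put $a=(n-2)/2$, $t=-\ln|x|$, and $v(t,\theta)=|x|^au(x)$. Then \eqref{eq-Yamabe} becomes
\begin{equation}\label{eq-cyl}
\partial_{tt}v+\Delta_\theta v-a^2v+a(a+1)v^{1+2/a}=0.
\end{equation}
For $v=\xi+\varphi$ with $|\varphi|<\min\xi$, this is the equation $\cL\varphi=F(\varphi)$, where
\[
\cL=\partial_{tt}+\Delta_\theta-a^2+V,\qquad F(\varphi)=\sum_{j\ge2}a_j\varphi^j,
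\]
with $V=(a+1)(a+2)\xi^{2/a}$ and $a_j=-a(a+1)\binom{1+2/a}{j}\xi^{1+2/a-j}$.
In degree $i$, the operator $\cL$ acts as
\[
L_i=\partial_{tt}-Q_i,\qquad Q_i=(i+a)^2-V.
\]
Let $T$ be the least period of $\xi$, or $T=2\pi/\sqrt{n-2}$ if $\xi$ is constant,
and let $\av{\cdot}$ denote the mean over $[0,T]$.
Constants $C$ depend only on $n$ and $\xi$ unless we say otherwise.

The quantity $(\xi')^2-a^2\xi^2+a^2\xi^{2+2/a}$ is constant by \eqref{eq-ODE}.
It is negative, since $\xi^{2/a}\le a/(a+1)$ at a minimum of $\xi$.
Hence $\xi<1$ and $|\xi'|<a\xi$. From $0<V<(a+1)(a+2)$, we get
\begin{equation}\label{eq-Q}
\frac52\le\frac{(i+a)^2}{a+2}<Q_i<(i+a)^2\qquad\text{for }i\ge2.
\end{equation}
The kernels of the $L_i$ are known; see \cite{KMPS,HHW}. We include a proof of what we need.

\begin{lemma}\label{lem-kernel}
{\rm(i)} Every solution of $L_0\psi=0$ has the form $tp+\widetilde p$, where $p$ and $\widetilde p$ are $T$-periodic.

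{\rm(ii)} For $i\ge1$, the kernel of $L_i$ has a basis $\psi_i^\pm=p_i^\pm e^{\mp\rho_it}$,
where $\rho_i>0$ and the $p_i^\pm$ are positive and periodic, with $p_i^\pm(0)=1$. Moreover, $\rho_1=1$ and
\begin{equation}\label{eq-slope}
\frac{i+a}{\sqrt{a+2}}\le\mp\frac{(\psi_i^\pm)'}{\psi_i^\pm}\le i+a\qquad\text{for }i\ge2.
\end{equation}
\end{lemma}

\begin{proof}
(i) If $\xi$ is constant, then $L_0=\partial_{tt}+n-2$.
Otherwise $\xi'$ is a nonzero periodic solution.
The solution $\psi(\cdot+T)-\psi$ has zero Wronskian with $\xi'$, so it equals $cT\xi'$ for a constant $c$.
Then $\psi-ct\xi'$ is periodic.

(ii) By \eqref{eq-ODE}, the positive functions $e^{\mp t}(a\xi\mp\xi')$ solve $L_1\psi=0$, which settles the case $i=1$.
Let $i\ge2$ and let $J$ be the closed interval with the endpoints in \eqref{eq-slope}.
By \eqref{eq-Q}, $J$ is invariant under $r'=r^2-Q_i$ in backward time and under $r'=Q_i-r^2$ in forward time.
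The two period maps therefore have fixed points in $J$, and these give periodic solutions $r^+$ and $r^-$, respectively, with values in $J$.
(For constant $\xi$, take $r^\pm=\sqrt{Q_i}$.)
The functions $\psi_i^\pm=\exp(\mp\int_0^tr^\pm)$ solve $L_i\psi=0$.
Their Wronskian $(r^++r^-)\psi_i^+\psi_i^-$ is a positive constant, so $r^+$ and $r^-$ have the same mean $\rho_i$.
\end{proof}

Next comes the variational formula; compare \cite{Nadin}.

\begin{lemma}\label{lem-variational}
For $i\ge1$,
\[
\rho_i^2=\min_h\,\av{h^{-2}}\av{(h')^2+Q_ih^2},
\]
where $h$ ranges over the smooth positive periodic functions.
\end{lemma}

\begin{proof}
The periodic function $r=-(\psi_i^+)'/\psi_i^+$ satisfies $\av r=\rho_i$ and $Q_i=r^2-r'$.
Since $\av{h'/h}=0$, the Cauchy--Schwarz inequality and an integration by parts give
\[
\rho_i^2=\av{h^{-1}(h'+rh)}^2\le\av{h^{-2}}\av{(h'+rh)^2}=\av{h^{-2}}\av{(h')^2+Q_ih^2}.
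\]
For $h^2=\psi_i^+\psi_i^-$, the function $2h(h'+rh)$ is the Wronskian of $\psi_i^+$ and $\psi_i^-$.
It is constant, so equality holds for this $h$.
\end{proof}

\begin{proposition}\label{prop-subadditive}
The sequence $\delta_i=\rho_i-i$ increases strictly from $\delta_1=0$ to a limit $\delta_\infty\le a$.
There is a constant $\eps_*>0$ such that
\begin{equation}\label{eq-subadditive}
\rho_{j+k}\le\rho_j+\rho_k-\eps_*\qquad\text{for all }j,k\ge2.
\end{equation}
\end{proposition}

\begin{proof}
Put $q_i=Q_i-Q_1=(i-1)(i+n-1)$. Lemma \ref{lem-variational} says that
\begin{equation}\label{eq-affine}
\rho_i^2=\min_h\big(\Phi(h)+q_i\Psi(h)\big),
\end{equation}
where $\Phi(h)=\av{h^{-2}}\av{(h')^2+Q_1h^2}\ge\rho_1^2=1$ and $\Psi(h)=\av{h^{-2}}\av{h^2}\ge1$.
The choice $h=1$ gives $\rho_i<i+a$. Using the minimizer for $i+1$ as a competitor for $i$, we find
\[
\rho_{i+1}^2-\rho_i^2\ge q_{i+1}-q_i=(i+1+a)+(i+a)>\rho_{i+1}+\rho_i.
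\]
Thus $\rho_{i+1}-\rho_i>1$, and the first assertion follows.

By \eqref{eq-affine} and $\Phi\ge1$, the positive numbers $\kappa_i=(\rho_i^2-1)/q_i$, $i\ge2$, are nonincreasing.
Fix $j,k\ge2$ and put $\kappa=\kappa_{j+k}$. Then
\[
\rho_j^2\ge1+\kappa q_j\ge1+\kappa j^2+\kappa(n-3),
\]
and likewise for $k$. The Cauchy--Schwarz inequality in $\R^3$ gives $\rho_j\rho_k\ge1+\kappa jk+\kappa(n-3)$.
Since $\rho_{j+k}^2=1+\kappa(q_j+q_k+2jk+n-1)$, we obtain
\[
(\rho_j+\rho_k)^2-\rho_{j+k}^2\ge3+\kappa(n-5).
\]
The right-hand side is positive. This is clear for $n\ge5$, and for $n=3,4$ we have
$\kappa\le\kappa_4<((4+a)^2-1)/q_4\le24/18$.
So $\rho_j+\rho_k-\rho_{j+k}$ is always positive.
It is also at least $\delta_2-(\delta_\infty-\delta_{\max\{j,k\}})$,
which exceeds $\delta_2/2$ for all but finitely many pairs $(j,k)$. Hence its infimum is positive.
\end{proof}

Let $\cJ\subset\cI$ be the set of nonempty finite sums of $\rho_2,\rho_3,\dots$. Put $d(0)=0$ and
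\[
d(\mu)=\max\{j_1+\dots+j_m:\ \rho_{j_1}+\dots+\rho_{j_m}=\mu,\ j_1,\dots,j_m\ge2\}\quad\text{for }\mu\in\cJ.
\]
This number will bound the spherical degree of the coefficient of $e^{-\mu t}$.
Repeated use of \eqref{eq-subadditive} gives $\rho_{d(\mu)}\le\mu$. Therefore, for $\mu,\nu\in\cJ$,
\begin{equation}\label{eq-degree}
d(\mu)\le\mu,\qquad d(\mu)+d(\nu)\le d(\mu+\nu),\qquad\rho_{d(\mu)+d(\nu)}\le\mu+\nu-\eps_*.
\end{equation}
Sums involving $\rho_1=1$ may be resonant, but only finitely often; compare \cite[Lemma 6.3]{HHW}.

\begin{lemma}\label{lem-finite}
There is an integer $I\ge2$ such that $d(\mu)+k<i$ whenever $\mu+k=\rho_i$
with $i>I$, $\mu\in\cJ\cup\{0\}$, and $k$ a positive integer.
\end{lemma}

\begin{proof}
Suppose that $\mu+k=\rho_i$ and $l=d(\mu)+k-i\ge0$.
Write $\mu=\rho_{j_1}+\dots+\rho_{j_m}$ with $m\ge0$, $j_s\ge2$, and $j_1+\dots+j_m=d(\mu)$. Then each $j_s<i$, and
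\[
\delta_i=l+\delta_{j_1}+\dots+\delta_{j_m}.
\]
With $c=\min\{1,\delta_2\}$, this gives $l+m\le a/c$.
Each difference $\delta_i-\delta_{j_s}$ is positive, hence at least $c$ by the same identity.
So $\delta_{j_s}\le\delta_\infty-c$, which bounds $j_s$.
Only finitely many values remain possible for $\delta_i$, and hence for $i$.
\end{proof}

\section{Two Linear Estimates}\label{sec-linear}

In this section, we estimate the solution operators of the $L_i$, uniformly in $i$.

Being positive, periodic, and a solution of \eqref{eq-ODE}, the function $\xi$ has a logarithm
which is holomorphic near the closure of some strip
\[
\Sigma=\{t\in\mathbb C:\ |\im t|<\sigma\}.
\]
The functions $V$ and $a_j$ and the solutions of $L_i\psi=0$ extend in the same way.
We fix $M\ge1/\min\xi$ such that $|a_j|\le M^j$ on $\Sigma$ for all $j\ge2$.

Put $\rho_0=0$ and choose a real basis $\psi_0^\pm$ of the kernel of $L_0$. For $t\in\Sigma$ and $s\ge0$, define
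\[
S_i(t,s)=\frac{\psi_i^+(t)\psi_i^-(t+s)-\psi_i^-(t)\psi_i^+(t+s)}{W_i},
\qquad W_i=\psi_i^+(\psi_i^-)'-(\psi_i^+)'\psi_i^-.
\]
This expression does not depend on the basis, so it is periodic in $t$.
If $f=O(e^{-\mu t})$ is continuous and $\mu>\rho_i$, then, by variation of constants,
\begin{equation}\label{eq-Duhamel}
y(t)=\int_0^\infty S_i(t,s)f(t+s)\,ds
\end{equation}
solves $L_iy=f$. By Lemma \ref{lem-kernel}, it is the only solution which is $O(e^{-\mu t})$.

\begin{lemma}\label{lem-strip}
For $t\in\Sigma$ and $s\ge0$,
\[
|p_i^\pm(t)|\le C\quad(i\ge1),\qquad|S_i(t,s)|\le C\,\frac{1+s}{1+i}\,e^{\rho_is}\quad(i\ge0).
\]
\end{lemma}

\begin{proof}
By periodicity, we may assume $|\re t|\le T$. The cases $i=0,1$ then follow from Lemma \ref{lem-kernel}.
Let $i\ge2$, $\lambda=i+a$, and $\psi=\psi_i^\pm$. For $0\le s\le1$, put
$Z(s)=|\psi(st)|^2+\lambda^{-2}|\psi'(st)|^2$. Then $Z(0)\le2$ by \eqref{eq-slope}, and $\psi''=(\lambda^2-V)\psi$ gives
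\[
Z'=4(\re t)\re(\psi'\overline\psi)-2\lambda^{-2}\re\big(tV\psi\overline{\psi'}\big)\le(2\lambda|\re t|+C)Z.
\]
Hence $|\psi_i^\pm(t)|\le Ce^{\lambda|\re t|}$. On the full period $0\le\mp\re t\le T$, it follows that
$|p_i^\pm(t)|\le Ce^{(\lambda-\rho_i)|\re t|}\le Ce^{aT}$.
The bound for $S_i$ is now immediate, because $W_i\ge2\lambda/\sqrt{a+2}$ by \eqref{eq-slope}.
\end{proof}

\begin{lemma}\label{lem-energy}
Let $1<\gamma\le3/2$ and $\beta>\gamma$. Suppose that $w$ and $f$ are continuous and $O(e^{-\beta t})$ on $[0,\infty)\times\Sp$,
that $w$ is a smooth solution of $\cL w=f$ for $t>0$, and that $\Pi_iw(0,\cdot)=0$ for all $i\ge2$. Then
\[
\|e^{\gamma t}w\|_{L^2([0,\infty)\times\Sp)}\le C_\gamma\|e^{\gamma t}f\|_{L^2([0,\infty)\times\Sp)},
\]
where $C_\gamma$ depends only on $n$, $\xi$, and $\gamma$.
\end{lemma}

\begin{proof}
By Parseval's identity, it suffices to treat a scalar equation $L_iw=f$, with a constant independent of $i$.
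For $i\le1$, $w$ is given by \eqref{eq-Duhamel}, so
\[
e^{\gamma t}|w(t)|\le C\int_0^\infty(1+s)e^{(1-\gamma)s}\,e^{\gamma(t+s)}|f(t+s)|\,ds,
\]
and Minkowski's inequality applies. Let $i\ge2$.
The equation shows that $w\in C^2[0,\infty)$ and that $w''$, and therefore $w'$, is $O(e^{-\beta t})$.
The function $y=e^{\gamma t}w$ satisfies $y(0)=0$ and $y''-2\gamma y'-(Q_i-\gamma^2)y=e^{\gamma t}f$. Thus
\[
\int_0^\infty\big((y')^2+(Q_i-\gamma^2)y^2\big)\,dt=-\int_0^\infty ye^{\gamma t}f\,dt.
\]
Since $Q_i-\gamma^2\ge1/4$ by \eqref{eq-Q}, we get $\|y\|_{L^2}\le4\|e^{\gamma t}f\|_{L^2}$.
\end{proof}

\section{Convergent Expansions}\label{sec-series}

In this section, we construct all solutions with $X_1=0$ as convergent series.

\subsection{Free Data}
A {\it coefficient of degree at most $d$} on a strip is a polynomial of degree at most $d$ in $\theta\in\Sp$
whose coefficients are bounded, holomorphic, periodic functions of $t$ on the strip, real on $\R$.
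Recall that the polynomials of degree at most $d$ on $\Sp$ form the space $\bigoplus_{i\le d}\mathscr E_i$.
We put $\Sigma'=\{|\im t|<\sigma/2\}$ and write $|c|_\Sigma$ and $|c|_{\Sigma'}$ for the suprema of $|c|$
over $\Sigma\times\Sp$ and $\Sigma'\times\Sp$.

\begin{definition}\label{def-expandable}
A positive solution $v$ of \eqref{eq-cyl} is {\it expandable} if, for some $t_0$,
\begin{equation}\label{eq-expandable}
v=\xi+\sum_{\mu\in\cI}c_\mu e^{-\mu t}\quad\text{for }t>t_0,\qquad\sum_{\mu\in\cI}|c_\mu|_{\Sigma'}e^{-\mu t_0}<\infty,
\end{equation}
where $c_\mu$ is a coefficient of degree at most $\mu$ on $\Sigma'$.
The {\it free data} of $v$ are the spherical harmonics $X_i(v)=\Pi_ic_{\rho_i}(0,\cdot)$, $i\ge1$.
\end{definition}

By the inequalities of Cauchy in $t$ and of Bernstein in $\theta$, the derivatives of order $k$ of $c_\mu e^{-\mu t}$
are bounded by $C_k\mu^k|c_\mu|_{\Sigma'}e^{-\mu t}$ for real $t$.
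So a series as in \eqref{eq-expandable} converges absolutely and uniformly, with all derivatives, on $t\ge t_1$ for any $t_1>t_0$.
Its tail over $\mu>\nu$ is $o(e^{-\nu t})$, again with all derivatives.
As a periodic function tending to $0$ vanishes, $v$ determines the $c_\mu$ one after another.

\begin{lemma}\label{lem-triangular}
Let $v$ and $\widetilde v$ be expandable, with $X_i(v)=X_i(\widetilde v)$ for all $i<l$.
Then $c_\mu=\widetilde c_\mu$ for all $\mu<\rho_l$.
\end{lemma}

\begin{proof}
Let $\mu$ be the least index, if any, with $c=c_\mu-\widetilde c_\mu\neq0$.
Since $v-\xi$ and $\widetilde v-\xi$ are $O(e^{-t})$, we have
\[
\cL(v-\widetilde v)=F(v-\xi)-F(\widetilde v-\xi)=O(e^{-(\mu+1)t}).
\]
The periodic function $e^{\mu t}\cL(ce^{-\mu t})$ therefore tends to $0$, and so it vanishes.
By Lemma \ref{lem-kernel}, $\mu=\rho_i$ for some $i\ge1$, and $c=p_i^+Y$ with $0\ne Y\in\mathscr E_i$.
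Then $X_i(v)-X_i(\widetilde v)=Y\ne0$, so $i\ge l$.
\end{proof}

\subsection{A Banach Algebra of Series}
We equip $H^n(\Sp)$ with the norm given by $\|f\|^2=C_n\sum_i(1+i)^{2n}\|\Pi_if\|_{L^2}^2$,
where $C_n$ is so large that $\sup|f|\le\|f\|$ and $\|fg\|\le\|f\|\,\|g\|$.
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq-ell1}
\sum_{i\ge0}\frac{\|\Pi_if\|}{1+i}\le C\|f\|.
\end{equation}
Let $\cA$ be the space of series
\[
\varphi=\sum_{\mu\in\cJ}\varphi_\mu e^{-\mu t},\qquad
\|\varphi\|_\cA=\sum_{\mu\in\cJ}\sup_{t\in\Sigma}\|\varphi_\mu(t,\cdot)\|<\infty,
\]
in which $\varphi_\mu$ is a coefficient of degree at most $d(\mu)$ on $\Sigma$.
By \eqref{eq-degree}, $\cA$ is a real Banach algebra under the multiplication of series.
The sum of such a series is continuous for $t\ge0$, smooth for $t>0$, and bounded by $\|\varphi\|_\cA e^{-2t}$.
The last inequality in \eqref{eq-degree} shows that {\it every product of two elements of $\cA$ lies in the closed subspace}
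\[
\cB=\{f\in\cA:\ \Pi_if_\mu=0\text{ whenever }\rho_i>\mu-\eps_*\}.
\]
Multiplication by $a_j$ preserves $\cB$ and has norm at most $M^j$.
Hence, for $\eps\le1/(2M)$, $F$ maps the closed ball of radius $\eps$ in $\cA$ into $\cB$, and on this ball
\begin{equation}\label{eq-Lipschitz}
\|F(\varphi)-F(\widetilde\varphi)\|_\cA\le\sum_{j\ge2}jM^j\eps^{j-1}\|\varphi-\widetilde\varphi\|_\cA
\le C\eps\|\varphi-\widetilde\varphi\|_\cA.
\end{equation}
The same inequality holds pointwise for functions bounded by $\eps$.

On $\cB$, we invert $\cL$ term by term. For $f\in\cB$ and $t\in\Sigma$, put
\[
(Gf)_\mu(t,\cdot)=\sum_i\int_0^\infty S_i(t,s)e^{-\mu s}\,\Pi_if_\mu(t+s,\cdot)\,ds.
\]
Only degrees with $\rho_i\le\mu-\eps_*$ occur. By Lemma \ref{lem-strip}, the integrals converge uniformly,
so $(Gf)_\mu$ is a coefficient on $\Sigma$. With \eqref{eq-ell1}, we also get
\begin{equation}\label{eq-G}
\begin{aligned}
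\sum_i\|\Pi_i(Gf)_\mu(t,\cdot)\|
&\le C\int_0^\infty(1+s)e^{-\eps_*s}\sum_i\frac{\|\Pi_if_\mu(t+s,\cdot)\|}{1+i}\,ds\\
&\le C\sup_{t\in\Sigma}\|f_\mu(t,\cdot)\|.
\end{aligned}
\end{equation}
Thus $G:\cB\to\cB$ is bounded, and $\cL Gf=f$ for $t>0$ by \eqref{eq-Duhamel}.

Finally, let $\cH$ be the space of sequences $Y=(Y_i)_{i\ge2}$, $Y_i\in\mathscr E_i$, with $\|Y\|_\cH=\sum_i\|Y_i\|<\infty$. Define
\[
EY=\sum_{i\ge2}Y_i\,p_i^+e^{-\rho_it},\qquad Rf=\big(\Pi_i(Gf)(0,\cdot)\big)_{i\ge2},
\]
where $(Gf)(0,\cdot)$ is the sum of the series $Gf$ at $t=0$.
The operator $E:\cH\to\cA$ is bounded by Lemma \ref{lem-strip}, and $\cL EY=0$.
The operator $R:\cB\to\cH$ is bounded by \eqref{eq-G}.

\begin{lemma}\label{lem-fixed}
Let $K=G$ or $K=G-ER$. There is $\eps_0\in(0,1)$, depending only on $n$ and $\xi$, with the following property.
If $\eps\le\eps_0$ and $\|EY\|_\cA\le\eps/2$, then
\begin{equation}\label{eq-fixed}
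\varphi=EY+KF(\varphi)
\end{equation}
has a solution with $\|\varphi\|_\cA\le\eps$, and $\xi+\varphi$ is a positive solution of \eqref{eq-cyl} for $t>0$.
For all $i\ge2$, we have
\[
\Pi_i\varphi_{\rho_i}=p_i^+Y_i\quad\text{if }K=G,\qquad\qquad\Pi_i\varphi(0,\cdot)=Y_i\quad\text{if }K=G-ER.
\]
\end{lemma}

\begin{proof}
By \eqref{eq-Lipschitz} and $F(0)=0$, the right-hand side of \eqref{eq-fixed} is a contraction of the closed ball of radius $\eps$
if $\eps_0\le1/(2M)$ is small. The fixed point satisfies $|\varphi|<\min\xi$ and $\cL\varphi=F(\varphi)$.
The first identity holds because $GF(\varphi)\in\cB$.
The second holds by the definition of $R$, since $p_i^+(0)=1$.
\end{proof}

\subsection{Construction and Representation of Solutions}
We call a solution $v$ {\it reduced} if
\begin{equation}\label{eq-reduced}
v(t,\theta)=\xi(t)+\varphi(t-\tau,\theta)\quad\text{for }t>\tau,\qquad\varphi\in\cA,\quad\|\varphi\|_\cA\le1,
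\end{equation}
where $\tau$ is a positive integer multiple of $T$.
Such a solution is expandable, with $c_\mu=e^{\mu\tau}\varphi_\mu$ for $\mu\in\cJ$ and $c_\mu=0$ otherwise.
In particular, $X_1(v)=0$.

\begin{theorem}\label{thm-reduced}
{\rm(i)} If $Y_i\in\mathscr E_i$ and $\|Y_i\|_{L^2}\le A^i$ for $i\ge2$, there is a reduced solution $v_Y$
with $X_i(v_Y)=Y_i$ for $i\ge2$. The number $\tau$ in \eqref{eq-reduced} depends only on $n$, $\xi$, and $A$.

{\rm(ii)} If $v$ solves \eqref{eq-cyl} for large $t$ and $v=\xi+O(e^{-\beta t})$ with $\beta>1$, then $v$ is reduced.
\end{theorem}

\begin{proof}
(i) Since $\rho_i\ge i$, the sequence $(e^{-\rho_i\tau}Y_i)_{i\ge2}$ has norm at most $C\sum_{i\ge2}(1+i)^n(Ae^{-\tau})^i$ in $\cH$.
For large $\tau$, we can apply Lemma \ref{lem-fixed} to this sequence with $K=G$ and $\eps=\eps_0$.
Then \eqref{eq-reduced} defines $v_Y$.

(ii) We may assume $\beta\le3/2$. Fix $\gamma\in(1,\beta)$, and let $\eps\le\eps_0$ be a number to be chosen in terms of $n$, $\xi$, and $\gamma$.
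For a large multiple $\tau$ of $T$, put
\[
\widetilde\varphi(t,\theta)=v(t+\tau,\theta)-\xi(t),\qquad Y_i=\Pi_i\widetilde\varphi(0,\cdot).
\]
By interior estimates, $v-\xi$ tends to $0$ with all derivatives, and
$\|Y\|_\cH\le C\|\widetilde\varphi(0,\cdot)\|_{H^{n+1}}$ as in \eqref{eq-ell1}.
So we can choose $\tau$ such that $|\widetilde\varphi|\le\eps$ for $t\ge0$ and $\|EY\|_\cA\le\eps/2$.
Let $\varphi$ be given by Lemma \ref{lem-fixed} with $K=G-ER$.
The difference $w=\varphi-\widetilde\varphi$ is $O(e^{-\beta t})$ and satisfies $\Pi_iw(0,\cdot)=0$ for $i\ge2$.
Also, $\cL w=F(\varphi)-F(\widetilde\varphi)$ is bounded by $C\eps|w|$. Lemma \ref{lem-energy} gives
\[
\|e^{\gamma t}w\|_{L^2}\le CC_\gamma\eps\,\|e^{\gamma t}w\|_{L^2}<\infty.
\]
With $\eps<1/(CC_\gamma)$, we conclude that $w=0$, which is \eqref{eq-reduced}.
\end{proof}

\section{Conformal Transforms and the Classification}\label{sec-conformal}

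In this section, we restore the term of degree one and prove the main theorems.

\subsection{Transforms of Convergent Series}
As in \cite{KMPS,HHW}, for $b\in\R^n$ and large $t$ we put
\[
(\cC_bv)(t,\theta)=|\theta-e^{-t}b|^{-a}\,v\Big(t+\ln|\theta-e^{-t}b|,\ \frac{\theta-e^{-t}b}{|\theta-e^{-t}b|}\Big).
\]
In the variable $y=e^t\theta$, the function $U(y)=e^{-at}v(t,\theta)$ solves \eqref{eq-Yamabe} exactly when $v$ solves \eqref{eq-cyl},
and $\cC_b$ replaces $U(y)$ by $U(y-b)$. So $\cC_b$ preserves solutions, and its inverse is $\cC_{-b}$.

\begin{lemma}\label{lem-transform}
There is $\eta_0>0$, depending only on $\sigma$, such that the following holds with $\eta=\eta_0/(1+|b|)$.
If $c$ is a coefficient of degree at most $d$ on $\Sigma$ and $0\le d\le\mu$, then
\[
\cC_b(ce^{-\mu t})=\sum_{k\ge0}c^{[k]}e^{-(\mu+k)t}\qquad\text{for }e^{-t}<\eta.
\]
Here $c^{[0]}=c$, each $c^{[k]}$ is a coefficient of degree at most $d+k$ on $\Sigma'$, and
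\begin{equation}\label{eq-Cauchy}
|c^{[k]}|_{\Sigma'}\le2^{a}4^\mu\eta^{-k}|c|_\Sigma.
\end{equation}
\end{lemma}

\begin{proof}
Write $c=\sum_{|\alpha|\le d}f_\alpha(t)\theta^\alpha$. For $t\in\Sigma'$ and complex $z$ with $|z|\le\eta$, put
$N=(1-2z\,b\cdot\theta+z^2|b|^2)^{1/2}$ and
\[
\Gamma(t,\theta,z)=N^{-a-\mu}\,c\Big(t+\ln N,\frac{\theta-zb}N\Big)
=\sum_{|\alpha|\le d}\frac{f_\alpha(t+\ln N)}{N^{a+\mu+|\alpha|}}\,(\theta-zb)^\alpha.
\]
For small $\eta_0$, we have $|\ln N|<\min\{\sigma/2,\ln2\}$.
Then $\Gamma$ is holomorphic in $(t,z)$ and periodic in $t$, and $\cC_b(ce^{-\mu t})=\Gamma(t,\theta,e^{-t})e^{-\mu t}$.
Let $c^{[k]}$ be the Taylor coefficient of $z^k$ in $\Gamma$.
It has degree at most $d+k$, because $N$ depends on $\theta$ only through $z\,b\cdot\theta$.

To bound $\Gamma$, fix $\theta$ and write $b=b_1\theta+b_2\omega$, where $\omega$ is a unit vector orthogonal to $\theta$. Then
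\[
\frac{\theta-zb}N=\Theta(\zeta):=\frac{\zeta+\zeta^{-1}}2\,\theta+\frac{\zeta-\zeta^{-1}}{2\sqrt{-1}}\,\omega,
\qquad\text{where }\zeta^{\pm1}=\frac{1-z(b_1\pm\sqrt{-1}\,b_2)}N,
\]
and $1/2\le|\zeta|\le2$ if $\eta_0$ is small.
For fixed $t'\in\Sigma$, the function $c(t',\Theta(\zeta))$ is a linear combination of $\zeta^{-d},\dots,\zeta^d$.
It is bounded by $|c|_\Sigma$ on $|\zeta|=1$, where $\Theta(\zeta)\in\Sp$.
By the maximum principle, it is bounded by $2^d|c|_\Sigma$ for $1/2\le|\zeta|\le2$.
Hence $|\Gamma|\le2^{a+\mu+d}|c|_\Sigma$, and the Cauchy estimate in $z$ gives \eqref{eq-Cauchy}.
\end{proof}

\begin{proposition}\label{prop-transform}
If $v$ is reduced, then $\cC_bv$ is expandable, with $t_0$ depending only on $n$, $\xi$, $\tau$, and a bound for $|b|$.
The differences $D_i(v)=X_i(\cC_bv)-X_i(v)$ have the following properties:
\begin{itemize}
\item[(i)] $D_1(v)=(a\xi(0)-\xi'(0))\,b\cdot\theta$;
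\item[(ii)] $D_i(v)=0$ for $i>I$, with $I$ as in Lemma \ref{lem-finite};
\item[(iii)] for $2\le i\le I$, $D_i(v)$ is determined by $b$ and the $X_j(v)$ with $j<i$,
and it is bounded in terms of $n$, $\xi$, $\tau$, and a bound for $|b|$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $c_0=\xi$ and apply Lemma \ref{lem-transform} to each term of $v$. This gives
\[
\cC_bv=\sum_{\mu\in\cJ\cup\{0\}}\ \sum_{k\ge0}c_\mu^{[k]}e^{-(\mu+k)t},
\]
where $c_\mu^{[k]}$ has degree at most $d(\mu)+k\le\mu+k$.
If $4e^{-t_0}\le\min\{e^{-\tau},\eta\}$, then \eqref{eq-Cauchy} and \eqref{eq-reduced} yield
\[
\sum_{\mu,k}|c_\mu^{[k]}|_{\Sigma'}e^{-(\mu+k)t_0}\le2^{a+1}\sum_\mu|c_\mu|_\Sigma e^{-\mu\tau}\le C.
\]
Collecting the terms with equal exponents, we see that $\cC_bv$ is expandable and that
\[
D_i(v)=\sum_{k\ge1,\ \mu+k=\rho_i}\Pi_ic_\mu^{[k]}(0,\cdot).
\]
For $i=1$, the only term comes from $c_0^{[1]}=(a\xi-\xi')\,b\cdot\theta$, which gives (i).
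For $i>I$, each $c_\mu^{[k]}$ in the sum has degree less than $i$ by Lemma \ref{lem-finite}, which gives (ii).
Only indices $\mu<\rho_i$ occur in the sum, so (iii) follows from Lemma \ref{lem-triangular} and the estimate above.
\end{proof}

\subsection{Proofs of the Main Theorems}
Recall that the harmonic functions near $0$ which vanish at $0$ are precisely the sums $\sum_{i\ge1}|x|^iX_i(\theta)$
with $X_i\in\mathscr E_i$ and $\|X_i\|_{L^2}\le A^i$ for some $A$.

\begin{proof}[Proof of Theorem \ref{thm-expansion}]
The estimate \eqref{eq-KMPS} says that $v=\cC_b\xi+O(e^{-\beta t})$.
Hence $\cC_{-b}v=\xi+O(e^{-\beta t})$, and this solution is reduced by Theorem \ref{thm-reduced}(ii).
By Proposition \ref{prop-transform}, $v=\cC_b(\cC_{-b}v)$ is expandable.
This is \eqref{eq-series}, and the convergence with derivatives was noted after Definition \ref{def-expandable}.
By \eqref{eq-expandable}, $\|X_i(v)\|_{L^2}=O(e^{\rho_it_0})$. Since $i\le\rho_i<i+a$, $H_u$ is harmonic near $0$.
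\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-existence}]
Since $a\xi>\xi'$, we can choose $b$ with $X_1=(a\xi(0)-\xi'(0))\,b\cdot\theta$, and then $|b|\le CA$.
Start with $Y=(X_i)_{i\ge2}$. For $l=2,\dots,I$ in turn, replace $Y_l$ by $X_l-D_l(v_Y)$,
where $v_Y$ is the solution in Theorem \ref{thm-reduced}(i) for the current sequence $Y$.
By Proposition \ref{prop-transform}(iii), this replacement does not alter $D_i(v_Y)$ for $i\le l$,
and the new sequence still obeys an exponential bound depending only on $n$, $\xi$, and $A$.
After these finitely many steps, Proposition \ref{prop-transform} shows that $v=\cC_bv_Y$ is expandable,
with $X_i(v)=X_i$ for every $i\ge1$ and with $t_0$ depending only on $n$, $\xi$, and $A$.
Then $u=|x|^{-a}v$ is the required solution, in $0<|x|<e^{-t_0-1}$.

Any other solution with leading term $\xi$ is expandable, by the preceding proof.
If it has the same harmonic function, it has the same coefficients by Lemma \ref{lem-triangular}.
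\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unique}]
The two solutions satisfy \eqref{eq-KMPS} with the same $\xi$, so both have expansions \eqref{eq-expandable} with the same index set.
If $\mu$ were the least index with $c_\mu\ne\widetilde c_\mu$, the periodic function $c_\mu-\widetilde c_\mu$ would tend to $0$
by the hypothesis, which is impossible. Hence $u=\widetilde u$ near $0$.
Positive solutions of \eqref{eq-Yamabe} are real analytic \cite{Morrey}, and $B_1\setminus\{0\}$ is connected, so $u=\widetilde u$ throughout.
\end{proof}

\begin{remark}\label{rem-normalization}
In \cite[Definition 4.2]{HHW}, the free part of $c_{\rho_i}$ is defined through a particular right inverse of $L_i$,
whose values have zero Wronskian with $\psi_i^-$ at $t=0$. This amounts to replacing the formula for $X_i$ in \eqref{eq-free} by
\[
X_i=W_i^{-1}\big(y\,(\psi_i^-)'-\psi_i^-\,\partial_ty\big)\big|_{t=0},\qquad y=e^{-\rho_it}\,\Pi_ic_{\rho_i}.
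\]
We have used only three properties of the free data:
$X_i$ is linear in $\Pi_ic_{\rho_i}$, it equals $Y$ when $\Pi_ic_{\rho_i}=p_i^+Y$, and $\|X_i\|_{L^2}\le C|c_{\rho_i}|_{\Sigma'}$.
The new formula has all three, the last by \eqref{eq-slope} and the Cauchy estimate.
So the proofs apply to it without change.
Inserting \eqref{eq-expandable} into $\cL\varphi=F(\varphi)$ and comparing coefficients gives the recursive equations of \cite{HHW}.
With this normalization, our convergent series is therefore the formal series attached to $H$ in that paper.
\end{remark}

\end{document}
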